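\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fr}{\mathfrak}
\newcommand{\op}{\operatorname}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{assum}[lemma]{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniform doubling]{A short proof of uniform doubling on compact homogeneous spaces with cyclic Lie brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Souris recently proved that a compact homogeneous space $G/K$ whose tangent space splits into three summands with $[\fr{m}_i,\fr{m}_j]=\fr{m}_k$ is uniformly doubling for the associated diagonal metrics, and he determined the volume of its balls up to constants. We give a short proof of both theorems in full generality. It consists of one lower bound and one upper bound, each valid for all radii and each obtained from a first-order estimate in a fixed chart. It uses no curvature bound, no comparison theorem, and neither the Campbell--Baker--Hausdorff nor the Chen--Strichartz formula.
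\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform doubling on Riemannian manifolds}
Let $(M,g)$ be a Riemannian manifold with volume measure $\mu_g$ and open balls $B_g(p,r)$. Its \emph{doubling constant} is
\[ D_g:=\sup_{p\in M,\ r>0}\frac{\mu_g(B_g(p,2r))}{\mu_g(B_g(p,r))}. \]
A family of metrics on $M$ is \emph{uniformly doubling} if $D_g$ stays bounded as $g$ runs through the family. For invariant metrics, such a bound leads to Poincar\'e inequalities and heat kernel estimates with constants that survive any degeneration of the metric \cite{EGS18}.

\subsection{Uniform doubling on Lie groups and homogeneous spaces}
Eldredge, Gordina and Saloff-Coste \cite{EGS18} conjectured that the left-invariant metrics of any compact connected Lie group form a uniformly doubling family. They proved this for $SU(2)$, and later treated the quotients of $SU(2)\times\mathbb R^n$ \cite{EGS25}. Among non-compact groups, the property is now known for step-two Carnot groups \cite{BiZha26} and, more generally, for nilpotent Lie groups \cite{EGS26}.

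The proof for $SU(2)$ computes with a Milnor basis, that is, a basis with $[e_1,e_2]=e_3$, $[e_2,e_3]=e_1$ and $[e_3,e_1]=e_2$. Souris \cite{Sou26} showed that the three lines spanned by these vectors can be replaced by subspaces of any dimension. The purpose of this note is to simplify his proof, which is the only earlier one we know of.

\subsection{Main results}
The setting is that of \cite{Sou26}.

\begin{assum}\label{Assumption}
The group $G$ is a compact connected Lie group, $K$ is a closed subgroup, and $Q$ is an $\op{Ad}$-invariant inner product on the Lie algebra $\fr{g}$ of $G$. The orthogonal complement $\fr{m}$ of $\fr{k}=\op{Lie}(K)$ is an orthogonal sum $\fr{m}_1\oplus\fr{m}_2\oplus\fr{m}_3$ of $\op{Ad}_K$-invariant subspaces with
\begin{equation}\label{cyclic}
[\fr{m}_1,\fr{m}_2]=\fr{m}_3,\qquad [\fr{m}_1,\fr{m}_3]=\fr{m}_2,\qquad [\fr{m}_2,\fr{m}_3]=\fr{m}_1.
\end{equation}
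Here $[V,W]$ is the span of the brackets of elements of $V$ with elements of $W$. The metrics considered are the $G$-invariant metrics on $G/K$ given at $o:=eK$ by
\begin{equation}\label{metric}
g=\alpha_1^2Q|_{\fr{m}_1}+\alpha_2^2Q|_{\fr{m}_2}+\alpha_3^2Q|_{\fr{m}_3},\qquad \alpha_1,\alpha_2,\alpha_3>0.
\end{equation}
\end{assum}

As in \cite{Sou26}, we regard $Q$ and the summands $\fr{m}_i$ as part of the space. A \emph{constant} may depend on these data, but never on $\alpha_1,\alpha_2,\alpha_3$ or on a radius.

\begin{theorem}[{\cite[Theorem 1.3]{Sou26}}]\label{main}
Under Assumption \ref{Assumption}, there is a constant $D$ with $D_g\leq D$ for every metric $g$ of the form \eqref{metric}.
\end{theorem}

This follows from a two-sided volume estimate. Put $d_i:=\dim\fr{m}_i$ and $n:=d_1+d_2+d_3$, and number the summands so that $\alpha_1\leq\alpha_2\leq\alpha_3$. For $r>0$ define
\begin{equation}\label{sides}
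s_1:=\min\Big\{1,\frac{r}{\alpha_1}\Big\},\quad
s_2:=\min\Big\{1,\frac{r}{\alpha_2}\Big\},\quad
s_3:=\max\Big\{\min\Big\{1,\frac{r}{\alpha_3}\Big\},\,s_1s_2\Big\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{Sou26}}]\label{growth}
Under Assumption \ref{Assumption}, there are constants $b_1,b_2>0$ such that
\[ b_1\,W_g(r)\leq\mu_g(B_g(o,r))\leq b_2\,W_g(r),\qquad W_g(r):=\prod_{i=1}^3(\alpha_is_i)^{d_i}, \]
for every $r>0$ and every metric $g$ of the form \eqref{metric}.
\end{theorem}

Evaluating \eqref{sides} shows that $W_g$ is exactly the piecewise defined model function of \cite{Sou26}:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\text{radius} & (s_1,s_2,s_3) & W_g(r)\\ \hline
0<r\leq\frac{\alpha_1\alpha_2}{\alpha_3} & \big(\frac{r}{\alpha_1},\frac{r}{\alpha_2},\frac{r}{\alpha_3}\big) & r^n\\
\frac{\alpha_1\alpha_2}{\alpha_3}<r\leq\alpha_1 & \big(\frac{r}{\alpha_1},\frac{r}{\alpha_2},\frac{r^2}{\alpha_1\alpha_2}\big) & \big(\frac{\alpha_3}{\alpha_1\alpha_2}\big)^{d_3}r^{n+d_3}\\
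\alpha_1<r\leq\alpha_2 & \big(1,\frac{r}{\alpha_2},\frac{r}{\alpha_2}\big) & \alpha_1^{d_1}\big(\frac{\alpha_3}{\alpha_2}\big)^{d_3}r^{n-d_1}\\
r>\alpha_2 & (1,1,1) & \alpha_1^{d_1}\alpha_2^{d_2}\alpha_3^{d_3}
\end{array}
\]

\subsection{Applications}
Every left-invariant metric on $SU(2)$ is diagonal in some Milnor basis, and any two such bases differ by an automorphism \cite[Section 2]{EGS18}. The argument below is therefore also a short proof of the main theorem of \cite{EGS18}. The consequences drawn in \cite[Sections 8 and 9]{Sou26}, for generalized Wallach spaces, $\mathbb Z_2\times\mathbb Z_2$-symmetric spaces and Poincar\'e inequalities, use Theorem \ref{main} only through its statement, and we do not repeat them.

\subsection{Methodology and organization of the paper}
In \cite{Sou26}, following \cite{EGS18}, the rows of the table are treated separately. The upper bounds in the first three rows come from a Ricci estimate with Bishop--Gromov comparison, from the Chen--Strichartz expansion, and from a fibration $G/K\to G/H$, respectively. The lower bounds in the second and third rows use commutators with square-root parameters, whose $\mathcal C^1$ regularity is established through the Campbell--Baker--Hausdorff formula. We replace these arguments by two observations.

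For the lower bound (Section \ref{SectionLower}), we freeze one of the two parameters of each commutator. This gives a smooth curve whose velocity can be written down exactly. A product of $n$ curves then maps a box with sides proportional to the $s_i$ into the ball, with differential close to the identity.

For the upper bound (Section \ref{SectionUpper}), we use the fibration at every radius. Velocities in $\fr{m}_1$ do not move the projection of a curve to $G/H$. So the error made by linearizing the projected curve is at most of the order of its speed, $s_2$, times the displacement in $G$, which contributes $s_1$. Since $s_1s_2\leq s_3$, this error is harmless and no higher-order term is needed.

Section \ref{SectionPrelim} fixes notation, and Section \ref{SectionProofs} deduces the theorems.

Several ingredients come from earlier work. Comparing balls with boxes goes back to Nagel, Stein and Wainger \cite{NSW85}, and a single estimate for all radii appears for $SU(2)\times\mathbb R^3$ in \cite{EGS25}. Commutator charts are used for this problem in \cite{EGS18,Sou26}. The subgroup $H$, the integration over its fibres, and the proof of injectivity by closeness to the identity are all in \cite{Sou26}. Fixing some of the times in a product of flows is a familiar device in proofs of the Chow--Rashevskii theorem. Our contribution is the way these are used in Sections \ref{SectionLower} and \ref{SectionUpper}. No lemma from the papers just cited is assumed.

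\section{Preliminaries and notation}\label{SectionPrelim}

\subsection{Invariant metrics and measures}
We assume $n>0$, since otherwise $G/K$ is a point. Fix a metric \eqref{metric} with $\alpha_1\leq\alpha_2\leq\alpha_3$ and a radius $r>0$, and write $B:=B_g(o,r)$. The notation $O(t)$ stands for a quantity whose norm is at most a constant times $t$.

Let $\|\cdot\|$ be the norm of $Q$. The product $Q$ induces a bi-invariant metric on $G$, and the \emph{normal} metric on each quotient of $G$ by a closed subgroup. We denote the corresponding distances by $\op{dist}_Q$, and the normal volume on $G/K$ by $\mu_0$. Then
\begin{equation}\label{measure}
\mu_g=\alpha_1^{d_1}\alpha_2^{d_2}\alpha_3^{d_3}\,\mu_0.
\end{equation}

For $x\in G$, let $\ell(x)$ be the $g$-distance from $o$ to $xo$. By invariance of $g$, and by measuring the curve $t\mapsto\exp(tX)o$, we get
\begin{equation}\label{length}
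\ell(xy)\leq\ell(x)+\ell(y),\qquad \ell(\exp X)\leq\alpha_i\|X\|\quad(X\in\fr{m}_i).
\end{equation}

For a curve $\gamma$ in $G$, we write $\gamma^{-1}\dot\gamma\in\fr{g}$ for its left-translated velocity. The left translates of $\fr{m}$ form a connection on the principal bundle $G\to G/K$. Hence each smooth curve $c$ starting at $o$ has a \emph{horizontal lift} $\gamma$ starting at $e$, for which
\begin{equation}\label{lift}
\gamma^{-1}\dot\gamma=\xi_1+\xi_2+\xi_3,\quad \xi_i(t)\in\fr{m}_i,\qquad g(\dot c,\dot c)=\sum_{i=1}^3\alpha_i^2\|\xi_i\|^2.
\end{equation}

\subsection{A homogeneous fibration}
Put $\fr{q}:=\fr{m}_2\oplus\fr{m}_3$.

\begin{lemma}\label{subgroup}
The closed subgroup $H:=\{x\in G:\op{Ad}_x\fr{q}=\fr{q}\}$ contains $K$ and has Lie algebra $\fr{h}=\fr{k}\oplus\fr{m}_1$.
\end{lemma}

\begin{proof}
We have $K\subseteq H$ because $\fr{q}$ is $\op{Ad}_K$-invariant, and $\fr{h}=\{X\in\fr{g}:[X,\fr{q}]\subseteq\fr{q}\}$. By \eqref{cyclic}, $[\fr{m}_1,\fr{q}]=\fr{q}$, so $\fr{k}\oplus\fr{m}_1\subseteq\fr{h}$. Conversely, if $X\in\fr{h}$, then $Q(X,[Y,Z])=Q([Z,X],Y)=0$ for all $Y\in\fr{m}_1$ and $Z\in\fr{q}$. Thus $X$ is orthogonal to $[\fr{m}_1,\fr{q}]=\fr{q}$.
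\end{proof}

It follows that $T_{eH}(G/H)=\fr{q}$, and that the projection $f:G/K\to G/H$ is a Riemannian submersion for the normal metrics. Its fibres are the translates of the compact $d_1$-dimensional submanifold $H/K$. By Fubini's theorem for Riemannian submersions \cite[Chapter II, Theorem 5.6]{Sakai},
\begin{equation}\label{fubini}
\mu_0(B)=\int_{f(B)}\op{vol}_{d_1}\big(B\cap f^{-1}(y)\big)\,d\nu(y),
\end{equation}
where $\nu$ and $\op{vol}_{d_1}$ are the volumes given by the normal metrics on the base and on the fibres.

\section{The lower bound}\label{SectionLower}

\begin{prop}\label{lower}
There is a constant $C_1>0$ such that $\mu_0(B)\geq C_1s_1^{d_1}s_2^{d_2}s_3^{d_3}$.
\end{prop}

\begin{proof}
Fix a basis $E_1,\dots,E_n$ of $\fr{m}$ with $E_j\in\fr{m}_{i(j)}$ and $\|E_j\|\leq1$. Since $\fr{m}_3=[\fr{m}_1,\fr{m}_2]$, we can arrange that whenever $i(j)=3$,
\[ E_j=[X_j,Y_j],\qquad X_j\in\fr{m}_1,\quad Y_j\in\fr{m}_2,\quad \|X_j\|,\|Y_j\|\leq1. \]
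Fix also a chart $\psi$ of $G/K$ around $o$ whose differential at $o$ takes $E_1,\dots,E_n$ to the standard basis of $\mathbb R^n$, and in which the density of $\mu_0$ has a positive lower bound. Let $0<\epsilon<1/(4n)$, to be chosen below. The implied constants do not depend on $\epsilon$.

\smallskip
\noindent\emph{Step 1: one curve for each basis vector.} We construct smooth curves $\gamma_j:[0,\epsilon^2s_{i(j)}]\to G$ with
\begin{equation}\label{curves}
\ell(\gamma_j(t))\leq4\epsilon r,\qquad \op{dist}_Q(e,\gamma_j(t))\leq4\epsilon,\qquad \gamma_j^{-1}\dot\gamma_j=E_j+O(\epsilon).
\end{equation}
If $s_{i(j)}\leq r/\alpha_{i(j)}$, then $\gamma_j(t):=\exp(tE_j)$ will do, by \eqref{length}. Otherwise \eqref{sides} forces $i(j)=3$ and $s_3=s_1s_2$. In this case put
\[ \sigma:=\epsilon s_1,\qquad a:=\exp(\sigma X_j),\qquad b(t):=\exp\Big(\frac{t}{\sigma}Y_j\Big),\qquad \gamma_j(t):=a\,b(t)\,a^{-1}b(t)^{-1}. \]
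Here $t/\sigma\leq\epsilon s_2$. Since $s_i\leq\min\{1,r/\alpha_i\}$ for $i=1,2$, each of the four factors has $\ell\leq\epsilon r$ and lies within $Q$-distance $\epsilon$ of $e$. This gives the first two conditions in \eqref{curves}. The third follows from the product rule and the expansion $\op{Ad}_aY_j=Y_j+\sigma[X_j,Y_j]+O(\sigma^2)$:
\[ \gamma_j^{-1}\dot\gamma_j=\op{Ad}_{b(t)}\frac{\op{Ad}_aY_j-Y_j}{\sigma}=[X_j,Y_j]+O(\epsilon). \]

\smallskip
\noindent\emph{Step 2: the product of the curves.} On the box $R:=\prod_{j=1}^n[0,\epsilon^2s_{i(j)}]$, define
\[ x(t):=\gamma_1(t_1)\cdots\gamma_n(t_n). \]
By \eqref{length} and \eqref{curves}, $\ell(x(t))\leq4n\epsilon r<r$, so $x(t)o\in B$. Moreover, $x(t)$ and the partial products $y_j:=\gamma_{j+1}(t_{j+1})\cdots\gamma_n(t_n)$ lie within $Q$-distance $4n\epsilon$ of $e$, so that
\[ x^{-1}\partial_jx=\op{Ad}_{y_j}^{-1}\big(\gamma_j^{-1}\dot\gamma_j\big)=E_j+O(\epsilon). \]
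The map $z\mapsto\psi(zo)$ is a fixed smooth map near $e\in G$. Hence, for small $\epsilon$, the map $F(t):=\psi(x(t)o)$ is defined on $R$ and satisfies $dF=\op{Id}+O(\epsilon)$.

Now fix $\epsilon$, independently of $g$ and $r$, so that $\|dF-\op{Id}\|_{op}\leq\frac12$ on $R$. Then $|\det dF|\geq2^{-n}$. As $R$ is convex, we also have $|F(t)-F(t')|\geq\frac12|t-t'|$, so $F$ is injective. By the change of variables formula, $F(R)$ has Lebesgue measure at least $2^{-n}\epsilon^{2n}s_1^{d_1}s_2^{d_2}s_3^{d_3}$. Since $\psi^{-1}(F(R))\subseteq B$, the proposition follows.
\end{proof}

\section{The upper bound}\label{SectionUpper}

\begin{prop}\label{upper}
There is a constant $C_2$ such that $\mu_0(B)\leq C_2s_1^{d_1}s_2^{d_2}s_3^{d_3}$.
\end{prop}

\begin{proof}
By cutting off a chart, fix a smooth map $\phi:G/H\to\fr{q}$ with $\phi(eH)=0$ and $d\phi_{eH}=\op{Id}$. Fix $\rho\in(0,1]$ such that $\phi$ is a chart on a neighbourhood of the closed normal ball $U$ of radius $\rho$ about $eH$.

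If $r>\rho\alpha_2$, then every $s_i$ is at least $\rho^2$, and the claim follows from $\mu_0(B)\leq\mu_0(G/K)$. So let $r\leq\rho\alpha_2$. Then $s_2=r/\alpha_2$ and $s_3\geq r/\alpha_3$. By \eqref{fubini}, it suffices to prove that
\begin{equation}\label{goal}
\nu(f(B))=O(s_2^{d_2}s_3^{d_3})\qquad\text{and}\qquad \op{vol}_{d_1}\big(B\cap f^{-1}(y)\big)=O(s_1^{d_1})
\end{equation}
uniformly in $y\in G/H$.

\smallskip
\noindent\emph{Step 1: the base.} For $x\in G$, define the linear map
\[ L_x:\fr{g}\to\fr{q},\qquad L_xX:=\frac{d}{dt}\Big|_{t=0}\phi\big(x\exp(tX)H\big). \]
Every $L_x$ vanishes on $\fr{m}_1\subseteq\fr{h}$, and $L_e$ is the identity on $\fr{q}$. The map $x\mapsto L_x$ is smooth on the compact group $G$, hence bounded and Lipschitz:
\begin{equation}\label{lipschitz}
L_x-L_e=O\big(\min\{1,\op{dist}_Q(e,x)\}\big).
\end{equation}

Let $p\in B$. Join $o$ to $p$ by a minimizing $g$-geodesic parametrized on $[0,1]$, and let $\gamma$ be its horizontal lift. By \eqref{lift} and the ordering of the $\alpha_i$,
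\[ \|\xi_1+\xi_2+\xi_3\|\leq\frac{r}{\alpha_1},\qquad \|\xi_2+\xi_3\|\leq s_2,\qquad \|\xi_3\|\leq s_3. \]
The first inequality and \eqref{lipschitz} give $L_{\gamma(t)}-L_e=O(s_1)$. The second shows that the curve $\gamma(t)H$ has normal length at most $s_2\leq\rho$, so $f(p)\in U$. Integrating the derivative of $\phi(\gamma(t)H)$, in which $\xi_1$ drops out, we obtain
\[ \phi(f(p))=\int_0^1L_{\gamma(t)}(\xi_2+\xi_3)\,dt=\int_0^1\xi_2\,dt+\int_0^1\xi_3\,dt+O(s_1s_2). \]
Since $s_1s_2\leq\min\{s_2,s_3\}$, the $\fr{m}_2$-component of $\phi(f(p))$ is $O(s_2)$ and its $\fr{m}_3$-component is $O(s_3)$. The density of $\nu$ in the chart $\phi$ is bounded on $U$, so the first estimate in \eqref{goal} follows.

\smallskip
\noindent\emph{Step 2: the fibres.} Since $g\geq\alpha_1^2Q|_{\fr{m}}$, the set $B$ has normal diameter at most $2r/\alpha_1$. Suppose that the fibre $f^{-1}(y)$ meets $B$ at a point $xo$. Translation by $x^{-1}$ is an isometry of the normal metric, and it carries $B\cap f^{-1}(y)$ into
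\[ \{p\in H/K:\op{dist}_Q(o,p)\leq2r/\alpha_1\}. \]
As $H/K$ is a fixed compact embedded submanifold of dimension $d_1$, this set has volume $O(\min\{1,r/\alpha_1\}^{d_1})=O(s_1^{d_1})$. This is the second estimate in \eqref{goal}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{growth}}\label{SectionProofs}

\begin{proof}[Proof of Theorem \ref{growth}]
Multiply the inequalities of Propositions \ref{lower} and \ref{upper} by $\alpha_1^{d_1}\alpha_2^{d_2}\alpha_3^{d_3}$ and use \eqref{measure}. The relations \eqref{cyclic} are symmetric in the three summands, so the argument applies to each of their six orderings. Let $b_1$ be the least of the resulting constants $C_1$, and $b_2$ the greatest of the constants $C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sides}, replacing $r$ with $2r$ multiplies $s_1$ and $s_2$ by at most $2$, and $s_3$ by at most $4$. Hence $W_g(2r)\leq4^nW_g(r)$. By homogeneity, the volume of a ball does not depend on its centre, so Theorem \ref{growth} gives
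\[ D_g\leq4^n\,\frac{b_2}{b_1} \]
for every metric $g$ of the form \eqref{metric}.
\end{proof}

\end{document}
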